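# On the logical strength of determinisation: McNaughton's theorem is equivalent to $\Sigma^0_2$-induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that McNaughton's determinisation theorem for Büchi automata is equivalent to $\Sigma^0_2$-induction over $\mathsf{RCA}_0$. This answers a question of Kołodziejczyk, Michalewski, Pradic and Skrzypczak, on which Das had obtained a partial result by way of cyclic arithmetic. The equivalence holds for all the usual acceptance conditions, whether or not the determinisation is required to be effective.

We show that the same axiom is equivalent to disambiguation, to limit-determinisation, to the definability of $\omega$-regular languages in weak monadic logic, and to the uniformisation of $\omega$-regular relations. The last result answers a second question of the same authors. All these equivalences hold state by state: provably in $\mathsf{RCA}_0$, each theorem holds for automata with at most $n$ states if and only if $\Sigma^0_2$-induction holds up to $n$.

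*Keywords:* Reverse mathematics, Büchi automata, Determinisation, Uniformisation, Induction, Cyclic proofs.

## 1. Introduction

Automata on infinite words underlie the decidability of monadic second-order logic (MSO) over $(\mathbb N,<)$ and the solution of Church's synthesis problem [BL69]. They are also the main tool for reasoning about *cyclic proofs*, whose correctness is a Büchi condition on infinite branches [Sim17, DKMV23]. In that setting the axioms needed for automaton theory matter directly. Das [Das20] used them to bound the induction needed to simulate cyclic arithmetic.

Kołodziejczyk, Michalewski, Pradic and Skrzypczak [KMPS19] showed that the *complementation* of Büchi automata is equivalent to $\Sigma^0_2\text{-}\mathsf{IND}$ over $\mathsf{RCA}_0$. They also showed that this axiom proves McNaughton's *determinisation* theorem [McN66]. They asked whether the theory of automata on infinite words as a whole has exactly this strength, and in particular:

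- Does McNaughton's theorem imply $\Sigma^0_2\text{-}\mathsf{IND}$?
- Does $\Sigma^0_2\text{-}\mathsf{IND}$ prove the uniformisation theorem for total $\omega$-regular relations?

Classically, complementation is an easy corollary of determinisation. This does not answer the first question, since the passage from a complemented deterministic automaton back to a Büchi automaton itself uses $\Sigma^0_2\text{-}\mathsf{IND}$.

The best previous result that we know of is in [Das20, Sect. 9]. Using Gödel's second incompleteness theorem for cyclic theories, Das showed that $\mathsf{RCA}_0$ cannot verify any primitive recursive determinisation procedure, for a certain 'negative' reading of the parity condition. He also pointed out that the various formulations of McNaughton's theorem were not known to be equivalent over $\mathsf{RCA}_0$.

### Contribution

We answer both questions positively. Over $\mathsf{RCA}_0$ we show:

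1. McNaughton's theorem implies $\Sigma^0_2\text{-}\mathsf{IND}$, for *any* acceptance condition that depends only on what a run does infinitely often. So does the definability of Büchi languages in weak MSO (Sect. 4).
2. Disambiguation [Arn83], limit-determinisation [CY95] and uniformisation [Sie75] each imply $\Sigma^0_2\text{-}\mathsf{IND}$ (Sect. 5).
3. Conversely, for $n$-state automata, all these theorems follow from $\Sigma^0_2$-induction *up to $n$*. So do complementation and the Büchi–Landweber theorem (Sect. 6).

Both (1) and (2) use one family of languages: the words that can be cut into blocks whose least letter is even. When induction fails, such a factorisation may exist for a reason that no deterministic automaton can detect, and it cannot be chosen canonically. For (3) we analyse a determinisation procedure assembled from known ingredients. It produces exponentially many states, but the $\Sigma^0_2$-inductions that verify it have only linear length.

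### Structure of the paper

Sects. 2 and 3 contain preliminaries and the statement of the main result, Thm. 3.3. Sects. 4 and 5 prove the reversals, and Sect. 6 proves the upper bounds. Sect. 7 draws consequences, including for cyclic proofs, and Sect. 8 compares the arguments with earlier work.

## 2. Preliminaries on induction in $\mathsf{RCA}_0$

All arguments take place in $\mathsf{RCA}_0$ unless stated otherwise; see [Sim09, HP93] for background. Infinite words, runs and functions are always *sets* of the theory. Finite objects are coded by numbers, and 'infinitely often' means 'unboundedly often'.

We freely use induction and the least number principle for $\Sigma^0_1$ and $\Pi^0_1$ formulae, $\Sigma^0_1$-collection, bounded $\Sigma^0_1$-comprehension, primitive recursion and terminating search. Since the range of a function is $\Sigma^0_1$, we have:

> **(M)** A bounded monotone function on an infinite set of numbers is eventually constant.

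**Definition 2.1.** A number $i$ is the **liminf** of $f:\mathbb N\to\mathbb N$ if $f(t)=i$ infinitely often and $f(t)\ge i$ for all sufficiently large $t$. We write $\mathrm{Ind}(n)$ for "every $f:\mathbb N\to[0,n]$ has a liminf".

If $f$ has no liminf then, for every $i$,
$$f(t)\le i\text{ infinitely often}\iff f(t)<i\text{ infinitely often}.\tag{1}$$

The next facts are essentially folklore. The use of liminfs to capture $\Sigma^0_2$-induction follows [KMPS19]. For the analogue of part 2 at level $\Sigma^0_1$, see [FKK21].

**Proposition 2.2.**

1. $\mathrm{Ind}(n)$ is equivalent to $\Sigma^0_2$-induction up to $n$, i.e. to the schema
$$\big(\varphi(0)\wedge\forall i<n.(\varphi(i)\to\varphi(i+1))\big)\to\varphi(n)$$
for $\varphi\in\Sigma^0_2$ with parameters. Hence $\forall n.\mathrm{Ind}(n)$ is equivalent to $\Sigma^0_2\text{-}\mathsf{IND}$.
2. $\mathrm{Ind}$ is downward closed, and $\mathrm{Ind}(n)$ implies $\mathrm{Ind}(p(n))$ for each fixed polynomial $p$.
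3. Assume $\mathrm{Ind}(n)$, and let $Z_1,\dots,Z_\ell$ be a sequence of sets with $\ell\le n$. There are a finite set $K$ and a number $t$ such that $Z_i\subseteq[0,t)$ for $i\in K$, while $Z_i$ is infinite for $i\notin K$.

*Proof.* 1. If $f:\mathbb N\to[0,n]$ has no liminf, then the $\Sigma^0_2$ formula "$f$ is eventually $\ge i$" holds at $0$, is preserved by successor, and fails at $n$.

Conversely, suppose the schema fails for $\varphi(i)=\exists x\forall y.\theta(i,x,y)$. Let $g_i(t)$ be the greatest $z\le t$ such that $\forall x<z.\exists y<t.\neg\theta(i,x,y)$. Call $i$ *active* at $t$ if $g_i(t+1)>g_i(t)$. By collection and (M), $i$ is active infinitely often iff $\neg\varphi(i)$.

Let $f(t)$ be the least $i<n$ active at $t$, or $n$ if there is none. If $f$ had a liminf $i$, then $\neg\varphi(i)$, so $i>0$. Moreover $i-1$ would be eventually inactive, so $\varphi(i-1)$. This contradicts the inductive step.

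2. Downward closure and $\mathrm{Ind}(1)$ are immediate, so it suffices to derive $\mathrm{Ind}(n^2+2n)$ from $\mathrm{Ind}(n)$. Write $f=(n+1)g+g'$ with $g,g'\le n$. Let $i$ be the liminf of $g$, and let $j$ be the liminf of $g'$ along the infinite set $g^{-1}(i)$. Then $(n+1)i+j$ is the liminf of $f$.

3. Let $\varphi(j)$ say that there are $t$ and $K\subseteq[1,\ell]$ with $|K|\ge j$ and $Z_i\subseteq[0,t)$ for all $i\in K$. This is $\Sigma^0_2$, true at $0$ and false at $\ell+1$. So $\varphi(j)\wedge\neg\varphi(j+1)$ for some $j$, and any witness to $\varphi(j)$ is as required. ∎

## 3. Preliminaries on automata, and the main result

A **nondeterministic Büchi automaton** (NBA) $\mathcal A=(A,Q,\delta,q_0,F)$ accepts $X\in A^\omega$ if some run on $X$ visits $F$ infinitely often. We then write $X\in\mathcal L(\mathcal A)$. Statements about languages abbreviate statements quantifying over words.

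An NBA is **unambiguous** if no word has two accepting runs. It is **limit-deterministic** if every state reachable from $F$ has at most one successor on each letter.

Words over $A\times B$ are written $X\otimes Y$. A relation $U$ **uniformises** $R$ if $U\subseteq R$ and, whenever $X\otimes Y\in R$ for some $Y$, there is exactly one $Y'$ with $X\otimes Y'\in U$. In the **game** on $R$, players I and II alternately choose $X(0),Y(0),X(1),\dots$, and II wins iff $X\otimes Y\in R$.

### 3.1. Deterministic acceptance

Classically equivalent acceptance conditions can come apart in $\mathsf{RCA}_0$. For instance, a run may visit a set of states infinitely often without visiting any one of them infinitely often. The following notion lets us treat all such conditions at once.

**Definition 3.1.** A **deterministic transition system** (DTS) is a tuple $\mathcal D=(A,Q,\delta,q_0)$ with $Q$ finite and $\delta:Q\times A\to Q$. Write $X\sim_{\mathcal D}X'$ if, for every set $P\subseteq Q\times A$ of transitions, the run on $X$ uses $P$ infinitely often iff the run on $X'$ does. We say that $\mathcal D$ **determines** $L$ if $X\sim_{\mathcal D}X'$ implies $X\in L\leftrightarrow X'\in L$.

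The Muller, Rabin, Streett and parity conditions are all built from assertions "the run visits this set infinitely often" by connectives and bounded quantifiers. This includes the formulations in [KMPS19] and [Das20]. So the language of any such deterministic automaton is determined by its underlying DTS.

A **deterministic parity automaton** (DPA) is a DTS with a colouring $\kappa:Q\to\mathbb N$.

### 3.2. Monadic logic

MSO formulae over $A$ have set variables and three kinds of atoms:

- $Z\subseteq Z'$;
- $Z<Z'$, meaning that each element of $Z$ is below each element of $Z'$;
- $Z\subseteq P_a$, meaning that each position in $Z$ carries the letter $a$.

Formulae are built by negation, finite conjunctions and finite blocks of existential quantifiers. The **depth** of a formula is the height of its syntax tree. In **weak** MSO, a quantifier block ranges over finite tuples of finite sets. Free variables are coded into the alphabet as usual.

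As in [KMPS19], satisfaction is definable for each fixed standard depth. Fix a standard $d_0$ bounding the depths of two familiar translations: NBA acceptance into MSO, and "the colours of this DPA have an even liminf" into weak MSO. The second uses finite sets to describe initial segments of the run.

Say that $L$ has **finitely many residuals** if there is a DTS such that, whenever finite words $u,v$ lead to the same state, $uW\in L\leftrightarrow vW\in L$ for all $W$.

**Lemma 3.2.** For each standard $d$, every language defined by an MSO formula of depth $\le d$ has finitely many residuals.

*Proof.* We build the DTS by primitive recursion on the formula and verify it by meta-level induction on $d$. Each atom is checked by a DTS that enters a sink when the atom is violated. For the connectives take products.

For a quantifier block, project and apply the subset construction. Suppose $u,v$ reach the same subset. Then any labelling of $u$ by values of the quantified variables is matched by a labelling of $v$ that reaches the same state. Hence witnesses for $uW$ yield witnesses for $vW$. ∎

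### 3.3. Statement of the main result

**Theorem 3.3.** Fix a standard $d\ge d_0$. $\mathsf{RCA}_0$ proves that, for every $n$, the following are equivalent. Here $\mathcal A$ ranges over NBA with at most $n$ states, over arbitrary finite alphabets (product alphabets in (g), (h) and (j)).

- **(a)** $\mathrm{Ind}(n)$.
- **(b)** For each $\mathcal A$ there is a DPA with colours $\le 4n+1$ such that, on every word $X$, the colours have a liminf, which is even iff $X\in\mathcal L(\mathcal A)$.
- **(c)** Each $\mathcal L(\mathcal A)$ is determined by some DTS.
- **(d)** Each $\mathcal L(\mathcal A)$ is defined by a weak MSO formula of depth $\le d$.
- **(e)** Each $\mathcal A$ is equivalent to an unambiguous NBA.
- **(f)** Each $\mathcal A$ is equivalent to a limit-deterministic NBA.
- **(g)** Each $\mathcal L(\mathcal A)$ is uniformised by the language of an NBA.
- **(h)** Each $\mathcal L(\mathcal A)$ is uniformised by an MSO formula of depth $\le d$.
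- **(i)** The complement of each $\mathcal L(\mathcal A)$ is the language of an NBA.
- **(j)** In the game on each $\mathcal L(\mathcal A)$, one player has a finite-state winning strategy.

The implications to (a) use only the alphabets $\{0,1\}$ and $\{0,1\}^2$. They assume no bound on the size of the automata or formulae produced, and no algorithm for producing them.

## 4. Determinisation implies $\Sigma^0_2$-induction

Throughout Sects. 4 and 5 we fix $m$ and a function $f:\mathbb N\to[0,m]$ **with no liminf**, and we put $k=2m+1$.

### 4.1. Even and odd factorisations

For $a\le k$, the **syllable** of value $a$ is the binary word $\langle a\rangle=0^a1$. A **phrase** is a nonempty finite concatenation of syllables, and its **minimum** is their least value.

Let $V_0$ and $V_1$ be the sets of phrases with even and odd minimum, respectively. Both are closed under concatenation. We write $X\in V_b^\omega$ if some infinite set of positions cuts $X$ into factors from $V_b$.

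The language $V_0^\omega$ is recognised by the following NBA $\mathcal E_m$. Its states are the pairs $(i,a)$ with $i\in[0,k]\cup\{\infty\}$ and $a\in[0,k]$. The state $(\infty,0)$ is initial and is the only final state. The transitions are:
$$(i,a)\xrightarrow{0}(i,a+1)\ \text{ if }a<k,\qquad (i,a)\xrightarrow{1}(\min(i,a),0),$$
$$(i,a)\xrightarrow{1}(\infty,0)\ \text{ if }\min(i,a)\text{ is even}.$$
Thus $i$ records the minimum of the current factor, and the third kind of transition ends a factor.

Let $\mathcal R_m$ be the same automaton over $\{0,1\}^2$, with second component $1$ exactly on transitions of the third kind. It accepts $X\otimes Y$ iff $Y$ marks the ends of the factors in a $V_0$-factorisation of $X$.

**Lemma 4.1.** If each of $u,u'$ is a phrase or empty, then $uV_0^\omega$ and $u'V_1^\omega$ are disjoint.

*Proof.* Suppose $X$ lies in both, with sets of cut positions $T_0$ and $T_1$. For a syllable boundary $p$, let $\mu(p)$ be the least value of a syllable after $p$. It exists by the $\Sigma^0_1$ least number principle, and it does not decrease as $p$ grows. If $p\in T_b$ then $\mu(p)$ is the minimum of a factor in $V_b$, so it has parity $b$.

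Choose $p_0<\dots<p_{k+1}$ alternately from $T_0$ and $T_1$. Then $\mu(p_j)<\mu(p_{j+1})$ for each $j\le k$. By $\Pi^0_1$-induction on $j$, every syllable after $p_j$ has value $\ge j$. This is absurd for $j=k+1$. ∎

### 4.2. Two indistinguishable words

**Lemma 4.2.** Let $h:\{0,1\}^+\to S$ be a morphism to a finite semigroup. There are phrases $w_0,\dots,w_k$ such that, writing $e_i=h(w_i)$:

1. $w_i$ has minimum $i$;
2. $w_j$ is a prefix of $w_i$ whenever $i\le j$;
3. $e_ie_j=e_{\min(i,j)}$ for all $i,j$.

*Proof.* Put $N=|S|!$, so that $s^N$ is idempotent for every $s\in S$. Define
$$w_k=\langle k\rangle^N,\qquad w_i=(w_{i+1}\langle i\rangle w_{i+1})^N.$$
Each $e_i$ is idempotent, and for $i\le j$ the word $w_j$ is both a prefix and a suffix of $w_i$. All three properties follow. ∎

Given $h$, we fix such phrases and define, by recursive comprehension,
$$X_0=w_0\,w_{2f(0)}\,w_{2f(1)}\,w_{2f(2)}\cdots,\qquad X_1=w_0\,w_{2f(0)+1}\,w_{2f(1)+1}\,w_{2f(2)+1}\cdots.\tag{2}$$
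The displayed factorisations show that $X_0\in V_0^\omega$ and $X_1\in w_0V_1^\omega$. Hence $X_1\notin V_0^\omega$ by Lemma 4.1.

**Theorem 4.3.** No DTS determines $V_0^\omega$.

*Proof.* Let $\mathcal D$ be a DTS, and let $h(u)$ be the transformation of its states induced by $u$. It suffices to show $X_0\sim_{\mathcal D}X_1$.

Let $q$ be the state reached on $w_0$. Since $e_0e_i=e_0$, each $w_i$ labels a loop at $q$. Let $C_i$ be the set of transitions on that loop. By the prefix property,
$$C_0\supseteq C_1\supseteq\dots\supseteq C_k.$$

Let $P$ be a set of transitions. If $P$ misses $C_0$, neither run uses it infinitely often. Otherwise let $j$ be greatest such that $P$ meets $C_j$. The run on $X_b$ then uses $P$ infinitely often iff
$$2f(t)+b\le j\ \text{ for infinitely many }t.$$
If $j$ is odd, this condition does not depend on $b$. If $j=2i$, it says that $f\le i$ infinitely often when $b=0$, and that $f<i$ infinitely often when $b=1$. These are equivalent by (1). ∎

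### 4.3. Weak monadic logic

The next result does not use $f$. It reduces weak definability to the previous theorem.

**Proposition 4.4.** For each standard $d$, every language defined by a weak MSO formula of depth $\le d$ is determined by a DTS.

*Proof.* Again we build the DTS by recursion on the formula and verify it by meta-level induction on $d$. For atoms use the systems with a sink from Lemma 3.2, and for connectives use products.

For a quantifier block, let $\mathcal D$ determine $L$ over $A\times B$, where $B=\{0,1\}^r$ has zero vector $\mathbf 0$. Let
$$L'=\{X: X\otimes Z\in L\text{ for some }Z\text{ that is eventually }\mathbf 0\}.$$
Define a DTS $\mathcal D'$ whose states are repetition-free lists of states of $\mathcal D$, starting from $(q_0)$. To read $a$ from $(q_1,\dots,q_\ell)$, first write
$$\delta(q_1,(a,\mathbf 0)),\ \dots,\ \delta(q_\ell,(a,\mathbf 0)).$$
Then append all states $\delta(q_j,(a,b))$ in a fixed order, and keep only the first occurrence of each state. After reading $u$, the list enumerates the states that $\mathcal D$ reaches on words $u\otimes z$.

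Call a transition of $\mathcal D'$ on $a$ **$j$-steady** if its source has a $j$th entry $q$ and its target has $j$th entry $\delta(q,(a,\mathbf 0))$. We then say that it *carries* the transition $(q,(a,\mathbf 0))$ of $\mathcal D$.

Suppose $Z$ witnesses $X\in L'$, and let $X\sim_{\mathcal D'}X'$. Follow the run of $\mathcal D$ on $X\otimes Z$ through the lists. Once $Z$ has become $\mathbf 0$, the index of its current state never increases. By (M) this index is eventually some fixed $j$. So the run of $\mathcal D'$ on $X$ eventually uses only $j$-steady transitions. The same therefore holds on $X'$, say from time $t$.

Choose $z$ such that $X'[0,t)\otimes z$ leads $\mathcal D$ to the $j$th entry of the list at time $t$, and put $Z'=z\mathbf 0^\omega$. The runs of $\mathcal D$ on $X\otimes Z$ and $X'\otimes Z'$ eventually consist of the transitions carried by the runs of $\mathcal D'$ on $X$ and $X'$.

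For each set $P$ of transitions of $\mathcal D$, apply $X\sim_{\mathcal D'}X'$ to the set of $j$-steady transitions carrying a member of $P$. We obtain $X\otimes Z\sim_{\mathcal D}X'\otimes Z'$, and so $X'\in L'$. ∎

## 5. Disambiguation and uniformisation imply $\Sigma^0_2$-induction

Consider a finite directed multigraph whose edges are labelled by $0$ or $1$, and in which some edges are **marked**. Let $h(u)$ be the relation "there is a path labelled $u$ from $p$ to $q$". This is a morphism to a finite semigroup. Let $w_i$, $e_i$ and $X_0$ be as in Sect. 4.2.

The following lemma finds two loops and a connecting path, all with the same label. This is the configuration that Weber and Seidl [WS91] use to characterise unbounded ambiguity. What matters here is that the label has *odd* minimum and the connecting path is marked.

**Lemma 5.1.** Let $\rho$ be an infinite path labelled $X_0$ with infinitely many marked edges. Then $\rho=\sigma\tau$, where $\sigma$ is labelled by a phrase and ends at a vertex $r$, and there are paths
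$$\eta:r\to p',\qquad\alpha:p'\to p',\qquad\beta:p'\to p,\qquad\gamma:p\to p,\qquad\zeta:p\to r$$
such that $\eta,\zeta$ are labelled by phrases, $\alpha,\beta,\gamma$ have a common label $z\in V_1$, and $\beta$ contains a marked edge.

*Proof.* By the $t$th *block* we mean the part of $\rho$ labelled by the factor $w_{2f(t)}$ in (2). Call $t$ marked if this block contains a marked edge. A **drop** is a pair $t<s$ with $t$ marked and $f(s)<f(t)$.

There are drops with $t$ arbitrarily large. Otherwise $f$ would be eventually nondecreasing on the infinite set of marked indices, and so eventually equal to some $i$ on that set. With no further drops, $f$ would be eventually $\ge i$, and $i$ would be its liminf.

Let $M$ be the number of vertices. Choose $t_0<\dots<t_M$ such that each interval $[t_a,t_{a+1})$ contains a drop. Two of the blocks $t_0,\dots,t_M$ start at the same vertex. So $\rho$ contains a closed path that consists of whole blocks and includes a drop $(t,s)$.

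Let $\sigma$ be the part of $\rho$ before block $t$. Let that block lead from $r$ to $r'$, and put $j=2f(t)$. The rest of the closed path leads from $r'$ back to $r$. Its label is a product of words $w_a$, one of which is $w_{2f(s)}$. Hence $(r',r)\in e_i$ for some $i\le j-2$.

Put $e=e_{j-1}$. Whenever $(x,y)\in e$, there is $c$ with $(x,c),(c,c),(c,y)\in e$: write $e=e^{M+2}$ and find a repeated intermediate vertex. Apply this to the two outer factors of $e_i=e\,e_i\,e$. We obtain vertices $p,p'$ with
$$(r',p),(p,p)\in e,\qquad(p,p')\in e\,e_i\,e=e_i,\qquad(p',p'),(p',r)\in e.$$

Let $z=w_{j-1}w_jw_{j-1}$. Its minimum $j-1$ is odd. Since $h(z)=e$, there are loops $\alpha$ at $p'$ and $\gamma$ at $p$ labelled $z$. Define $\beta$ as
$$p'\xrightarrow{w_{j-1}}r\xrightarrow{w_j}r'\xrightarrow{w_{j-1}}p,$$
using the marked block $t$ in the middle. Finally, let $\eta$ and $\zeta$ be paths
$$r\xrightarrow{w_j}r'\xrightarrow{w_{j-1}}p\xrightarrow{w_i}p'\qquad\text{and}\qquad p\xrightarrow{w_i}p'\xrightarrow{w_{j-1}}r.\qquad∎$$

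The lemma yields two infinite paths with the same label:
$$\rho_1=\sigma\,\eta\,\alpha\beta\,\zeta\,\tau,\qquad\rho_2=\sigma\,\eta\,\beta\gamma\,\zeta\,\tau.\tag{3}$$

**Theorem 5.2.** No unambiguous NBA and no limit-deterministic NBA recognises $V_0^\omega$.

*Proof.* Suppose $\mathcal B$ recognises $V_0^\omega$. Mark its transitions into final states, and apply Lemma 5.1 to an accepting run on $X_0$.

If $\mathcal B$ is unambiguous, the accepting runs (3) coincide, so $\alpha\beta=\beta\gamma$. If $\mathcal B$ is limit-deterministic, then again $\alpha\beta=\beta\gamma$, because $p'$ is reachable along $\beta\zeta\eta$ from a final state.

In either case $\alpha=\beta$, since these paths have the same length. So $\sigma\eta\alpha^\omega$ is an accepting run. Its label lies in $uV_1^\omega$ for a phrase $u$, contradicting Lemma 4.1. ∎

**Theorem 5.3.** No relation with finitely many residuals uniformises $\mathcal L(\mathcal R_m)$.

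*Proof.* Suppose $U$ does, and let the DTS $\mathcal D$ witness that $U$ has finitely many residuals. Regard $\mathcal D$ as a graph in which a transition on $(a,b)$ has label $a$ and is marked iff $b=1$. Since $X_0\in V_0^\omega$, there is $Y$ with $X_0\otimes Y\in U$. Apply Lemma 5.1 to the run of $\mathcal D$ on this word.

The paths $\sigma$, $\sigma\eta\alpha\beta\zeta$ and $\sigma\eta\beta\gamma\zeta$ all end at $r$. Hence the words over $\{0,1\}^2$ read by $\rho_1$ and $\rho_2$ both belong to $U$. They have the same first component, so they have the same marks. Therefore $\alpha$ and $\beta$ are marked at the same offsets.

In $\rho_1$, take a mark of $\beta$ and the corresponding mark of $\alpha$. As $U\subseteq\mathcal L(\mathcal R_m)$, both marks end syllables, and the factor they delimit is a product of phrases in $V_0$. So that factor has even minimum. But it consists of the syllables of $z$ in rotated order, and $z\in V_1$. ∎

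For completeness we treat the two remaining statements. The argument for complementation is that of [KMPS19], and the one for games is a simple variant.

Let $K_m$ consist of the binary words that either contain $0^{m+1}$, or have the form $\langle g(0)\rangle\langle g(1)\rangle\cdots$ for some $g:\mathbb N\to[0,m]$ that has a liminf. An NBA with $O(m^2)$ states recognises $K_m$. In the second case it guesses the liminf and a point after which no smaller value occurs.

**Proposition 5.4.** No NBA recognises the complement of $K_m$. Neither player has a finite-state winning strategy in the game on $\{X\otimes Y:X\in K_m\}$.

*Proof.* $K_m$ contains every ultimately periodic word, but not $W=\langle f(0)\rangle\langle f(1)\rangle\cdots$. An NBA accepting $W$ repeats a final state, by the finite pigeonhole principle. So it accepts an ultimately periodic word, which proves the first claim.

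Player II has no winning strategy, since I may play $W$. A finite-state strategy for I answers $0^\omega$ with an ultimately periodic word, and so loses. ∎

*Proof of Thm. 3.3, implications to* (a). Fix an increasing polynomial $p$ such that $p(m)$ bounds the number of states of all the NBA constructed above from $m$. Suppose $\mathrm{Ind}(n)$ fails. Then $n>p(0)$ by Prop. 2.2, so let $m$ be greatest with $p(m)\le n$. Since $n<p(m+1)$, Prop. 2.2 shows that $\mathrm{Ind}(m)$ fails. Thus a function $f$ as above exists.

Now (c) fails by Thm. 4.3. So does (b), which implies (c), and so does (d), by Prop. 4.4. Statements (e) and (f) fail by Thm. 5.2. Statement (h) fails by Thm. 5.3 and Lemma 3.2, and so does (g), which implies (h). Finally, (i) and (j) fail by Prop. 5.4. ∎

## 6. Induction up to $n$ suffices for $n$ states

Assume $\mathrm{Ind}(n)$. Fix an NBA $\mathcal A=(A,Q,\delta,q_0,F)$ with $|Q|\le n$, and a linear order on $Q$.

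We first prune the runs of $\mathcal A$ to a tree, using lexicographic profiles as in [MS95, KW08, FKVW13]. We then search that tree with breakpoint tokens, ordered by age as in [Pit07]. These ideas are known; the point is to bound the induction that they require.

### 6.1. The tree of optimal runs

Fix $X\in A^\omega$. A **node** on level $t$ is a pair $(q,t)$ such that $q$ is reachable on $X[0,t)$. It is *final* if $q\in F$. We identify nodes with states when the level is clear.

The **profile** of a finite run $q_0\cdots q_t$ is the word $b_1\cdots b_t$, where $b_s=1$ iff $q_s\in F$. Let $\pi(q,t)$ be the lexicographically greatest profile of a run to $(q,t)$. The **parent** of $(q,t+1)$ is its predecessor with greatest $\pi$-value, with ties broken by the order on $Q$.

The $\pi$-value of a node is that of its parent followed by one bit, which is $1$ iff the node is final. We obtain a tree $T_X$ with at most $n$ nodes on each level. Its **branches**, meaning infinite paths from the root, are runs of $\mathcal A$.

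The preorder that $\pi$ induces on level $t$, together with $X(t)$, determines the next level, its parent map and its preorder. So a DTS can compute $T_X$ level by level.

Call a node **alive** if it has descendants on all later levels. This is a $\Pi^0_1$ property. By bounded $\Sigma^0_1$-comprehension and collection:

> **(∗)** For every $s$ there is $s'\ge s$ such that each node on level $s'$ has an alive ancestor on level $s$.

In particular, an alive node has an alive descendant on every later level.

**Lemma 6.1.** There are $t_0$, a number $\ell\le n$ and a sequence of branches $\beta_1,\dots,\beta_\ell$, distinct on level $t_0$, that contain all alive nodes. Every branch is one of these.

*Proof.* The formula "some level has at least $j$ alive nodes" is $\Sigma^0_2$, true for $j=0$ and false for $j=n+1$. By $\mathrm{Ind}(n)$ it has a greatest solution $\ell$, witnessed by some level $t_0$.

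By maximality, each alive node $v$ on level $t_0$ has exactly one alive descendant on each level $s\ge t_0$. To compute it, search for a level $s'\ge s$ on which all descendants of $v$ have the same ancestor on level $s$. The search terminates by (∗). So the sequence $\beta_1,\dots,\beta_\ell$ exists by recursive comprehension.

Every alive node is an ancestor or an alive descendant of some such $v$, and so lies on some $\beta_i$. All nodes of a branch are alive, which gives the last claim. ∎

**Lemma 6.2.** $X\in\mathcal L(\mathcal A)$ iff some branch of $T_X$ is accepting.

*Proof.* Branches are runs, which gives one direction. Suppose that $\rho$ is an accepting run but no $\beta_i$ is accepting. By Prop. 2.2.3 and Lemma 6.1, there is $t_1$ such that no alive node beyond level $t_1$ is final.

Write $\pi_s=\pi(\rho(s),s)$. An optimal run to $(\rho(s),s)$ can be continued along $\rho$, so
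$$\pi_{s'}{\restriction}s\ \ge\ \pi_s\qquad\text{for }s\le s'.\tag{4}$$
Thus $\pi_s{\restriction}t_1$ is nondecreasing for $s\ge t_1$. By (M) it equals a fixed word $\xi$ from some $s_0\ge t_1$ on.

Choose $s>s_0$ with $\rho(s)\in F$, and take $s'$ from (∗). Then $\pi_{s'}{\restriction}s$ is the $\pi$-value of an alive node, so it equals $\xi0^{s-t_1}$. But $\pi_s$ begins with $\xi$ and ends with $1$, contradicting (4). ∎

### 6.2. The parity automaton

A **token** is a pair $(S,G)$ of sets of nodes on the current level, with $G\subsetneq S$. Our DPA computes $T_X$ and maintains a list of tokens, initially just $(\{q_0\},\varnothing)$. It updates the list as follows.

1. Replace each $(S,G)$ by $(S',G')$. Here $S'$ consists of the children of $S$, and $G'$ consists of the children of $G$ and the final nodes of $S'$.
2. **Delete** each token whose $S'$ is empty or equals that of an earlier token.
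3. Each remaining token with $G'=S'$ **flashes**, and its $G'$ is reset to $\varnothing$.
4. Append $(\{v\},\varnothing)$ for each node $v$ on the new level such that $\{v\}$ is not already a first component. We call $v$ the **origin** of this token.

The state also stores a colour, initially $1$. After a step, the colour is the least of the following numbers, where positions refer to the old list:

- $2i-1$, for each position $i\ge1$ whose token was deleted;
- $2i$, for each position $i$ whose token flashed;
- $4n+1$.

The set $S$ of a token consists of the current descendants of its origin. The set $G$ consists of those whose path has met a final node since the token last flashed or was created. So the first components are distinct nonempty sets, any two of which are nested or disjoint. Hence a reachable list has at most $2n-1$ tokens.

*Proof of Thm. 3.3,* (a) ⇒ (b). By Prop. 2.2 we have $\mathrm{Ind}(4n+1)$, so the colours on $X$ have a liminf $c$. Call a token *successful* if it is never deleted and flashes infinitely often. By Lemma 6.2 it suffices to prove two claims.

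*Claim 1: $c$ is even iff some token is successful.* If $c=2i$, then eventually nothing is deleted at positions $\le i$. So position $i$ is eventually held by one token, which flashes infinitely often.

Conversely, the position of a successful token never increases, so it is eventually some fixed $i$. From then on nothing is deleted at positions $\le i$, and all odd colours exceed $2i$. Colours $\le2i$ occur infinitely often, so $c$ is even.

*Claim 2: some token is successful iff some branch is accepting.* The origin of a successful token is alive, so it lies on a branch. That branch meets a final node between any two flashes.

Conversely, let $\beta$ be an accepting branch, and let $v=\beta(t_0)$ with $t_0$ from Lemma 6.1. By induction on $t\ge t_0$, exactly one token at time $t$ has the level-$t$ descendants of $v$ as its first component. Its position never increases, and it strictly decreases whenever this role passes to another token. By (M), the role eventually stays with one token.

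Given a sufficiently large $t$, choose $s>t$ with $\beta(s)$ final, and take $s'$ from (∗). The only alive descendant of $v$ on level $s$ is $\beta(s)$. So all descendants of $v$ on level $s'$ pass through $\beta(s)$, and the token flashes at some time in $(t,s']$. Thus it is successful. ∎

### 6.3. The remaining implications

We now have (b), and hence (c) and (d). Let $\mathcal D$ be the DPA just constructed, with colouring $\kappa$.

*Proof of* (e), (f) *and* (i). Define an NBA whose states are the states $q$ of $\mathcal D$ and the pairs $(q,c)$ with $c$ even and $c\le\kappa(q)$. For each transition $q\xrightarrow{a}q'$ of $\mathcal D$, include
$$q\xrightarrow{a}q',\qquad q\xrightarrow{a}(q',c)\ \text{ if }\kappa(q)<c\le\kappa(q'),\qquad(q,c)\xrightarrow{a}(q',c)\ \text{ if }c\le\kappa(q').$$
The final states are the pairs $(q,c)$ with $c=\kappa(q)$. This NBA is limit-deterministic.

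A run is accepting iff it chooses the liminf as $c$, and does so just after the last position with colour $<c$. If the liminf is even then that position exists, since the initial colour is $1$ and $c\ge2$. So the NBA is unambiguous and recognises $\mathcal L(\mathcal A)$.

For the complement, use odd $c$ and omit the condition $\kappa(q)<c$. ∎

*Proof of* (g) *and* (h). Let $\mathcal A$ have alphabet $A\times B$. Form the trees $T_X$ for its projection to $A$, which has the same states.

Suppose $X$ is in the domain of $\mathcal L(\mathcal A)$. By Lemma 6.2 and Prop. 2.2.3, the indices of the accepting $\beta_i$ form a nonempty finite set. Distinct branches differ by level $t_0$. So there is a lexicographically least accepting branch $\beta_X$, comparing branches as sequences of states. Let $Y_X(t)$ be the least $b\in B$ with
$$(\beta_X(t),(X(t),b),\beta_X(t+1))\in\delta.$$
The words $X\otimes Y_X$ uniformise $\mathcal L(\mathcal A)$. It remains to recognise them.

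Let $\mathcal C$ be an NBA that reads the parent maps of a tree together with the edges of a distinguished branch, and guesses a lexicographically smaller accepting branch. It needs only the states $Q\times\{=,<\}$, of which $F\times\{<\}$ are final. Since $\mathrm{Ind}(2n)$ holds, (i) gives a complement $\mathcal C'$.

On input $X\otimes Y$, our NBA computes $T_X$ and guesses a branch $\beta$. It checks that $Y$ arises from $\beta$ by the rule above, and it runs $\mathcal C'$ on $T_X$ and $\beta$. Using the usual product of Büchi conditions, it accepts iff both $\beta$ and the run of $\mathcal C'$ are accepting. Such a run exists exactly when $\beta=\beta_X$ and $Y=Y_X$. This proves (g), and (h) follows. ∎

*Proof of* (j). Play the game on the finite graph of $\mathcal D$. Player I moves from $q$ to some $(q,a)$, also coloured $\kappa(q)$. Player II then chooses $b$ and moves to the successor of $q$ on $(a,b)$.

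We use positional determinacy of finite parity games (see, e.g., [Zie98]) in its finite form. One player has a positional strategy under which the least colour of every reachable closed path has that player's parity: even for II, odd for I. This statement concerns only finite objects of bounded size. Its usual proof, by induction on the number of vertices, needs only $\Pi^0_1$-induction.

Such a strategy is a finite-state strategy in the original game. By (b), each play following it has a liminf $c$. The finite pigeonhole principle gives a closed subpath with least colour $c$. So $c$ has the player's parity, and the strategy is winning. ∎

This completes the proof of Thm. 3.3.

## 7. Some metamathematical consequences

**Corollary 7.1.** Over $\mathsf{RCA}_0$, each of (b)–(j), asserted for all NBA, is equivalent to $\Sigma^0_2\text{-}\mathsf{IND}$. So is McNaughton's theorem for Muller, Rabin, Streett or parity automata, including with the acceptance conditions of [KMPS19] and [Das20], and with or without a requirement of effectivity.

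*Proof.* The first claim follows from Thm. 3.3 and Prop. 2.2. Every listed form of McNaughton's theorem implies (c).

Conversely, assume $\Sigma^0_2\text{-}\mathsf{IND}$. By Prop. 2.2.3, every run eventually stays in a finite set of states, each of which it visits infinitely often. So the different readings of each condition agree. The parity condition of Sect. 6.2 can then be rewritten as a Muller, Rabin or Streett condition on the same DTS. The whole construction is primitive recursive. ∎

Statement (g) includes the case of total relations, so this also answers the second question from Sect. 1.

Recall that $\mathrm C\Sigma_n$ is the theory axiomatised by the conclusions of cyclic proofs containing only $\Sigma_n$ formulae. It has the same $\Pi_{n+1}$ theorems as $\mathrm I\Sigma_{n+1}$ [Das20].

**Corollary 7.2.** The first-order part of $\mathsf{RCA}_0$ plus McNaughton's theorem is $\mathrm I\Sigma_2$, and its $\Pi_2$ theorems are exactly those of $\mathrm C\Sigma_1$. McNaughton's theorem is not provable in $\mathsf{WKL}_0+\mathsf{RT}^2_2$.

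*Proof.* $\mathsf{RCA}_0+\Sigma^0_2\text{-}\mathsf{IND}$ is conservative over $\mathrm I\Sigma_2$ (see [Das20, Sect. 5]), which gives the first sentence. For the second, $\mathrm I\Sigma_2$ proves the consistency of $\mathrm I\Sigma_1$ [HP93], whereas $\mathsf{WKL}_0+\mathsf{RT}^2_2$ is $\Pi_3$-conservative over $\mathrm I\Sigma_1$ [PY18]. ∎

The reversal already applies to the automata that describe traces in cyclic proofs. A **trace structure** is a pair of graphs $G_0,G_1$ on one finite vertex set, with some edges designated as progressing. A word $X\in\{0,1\}^\omega$ is **progressing** if, for some $t$, there is a path through $G_{X(t)}G_{X(t+1)}\cdots$ with infinitely many progressing edges.

**Corollary 7.3.** Over $\mathsf{RCA}_0$, $\Sigma^0_2\text{-}\mathsf{IND}$ is equivalent to the statement that the progressing words of every trace structure are determined by a DTS.

*Proof.* The progressing words form the language of an NBA, which gives one direction. If induction fails, take $m$ and $f$ as in Sect. 4. Let $G_a$ consist of the $a$-transitions of $\mathcal E_m$, where those into the final state are progressing.

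For any DTS $\mathcal D$, the proof of Thm. 4.3 gives $X_0\sim_{\mathcal D}X_1$, and $X_0$ is progressing. If $X_1$ were progressing, cutting it after the first progressing edge would show that $X_1\in uV_0^\omega$ for a phrase $u$. This contradicts Lemma 4.1. ∎

## 8. Conclusions and further remarks

Determinisation, disambiguation, uniformisation, weak definability and finite-state determinacy all have the same logical strength as complementation. The length of induction that each requires is the number of states of the input automaton.

### 8.1. Comparison to the arguments of [KMPS19] and [Das20]

The reversal for complementation in [KMPS19] uses a language, like $K_m$, that contains all ultimately periodic words but omits a word with no liminf. That language cannot refute determinisation, since "a liminf exists" is already a deterministic condition. The language $V_0^\omega$ behaves in the opposite way: it *contains* words with no liminf. For these words the factorisation is a set, although the limit that would classically explain it does not exist.

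Das's argument extracts a consistency statement from a provably correct determinisation procedure. Thm. 4.3 instead gives two explicit words on which a proposed deterministic automaton fails. This is why it yields the induction schema itself, and why it is insensitive to effectivity and to the choice of acceptance condition.

### 8.2. What remains open

Thm. 5.3 uses a relation that is not total. We have shown that $\Sigma^0_2\text{-}\mathsf{IND}$ proves uniformisation for total relations, as asked in [KMPS19], but we do not know whether that special case reverses. Likewise, Prop. 5.4 concerns finite-state strategies, and it does not settle the strength of determinacy with arbitrary strategies. Finally, Lemma 4.1 and principle (M) use $\Sigma^0_1$-induction, so the arguments do not apply as they stand over the weaker base theory $\mathsf{RCA}_0^*$.

## References

[Arn83] A. Arnold. Rational ω-languages are non-ambiguous. *Theoret. Comput. Sci.* 26, 1983.

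[BL69] J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. Amer. Math. Soc.* 138, 1969.

[CY95] C. Courcoubetis and M. Yannakakis. The complexity of probabilistic verification. *J. ACM* 42, 1995.

[Das20] A. Das. On the logical complexity of cyclic arithmetic. *Log. Methods Comput. Sci.* 16(1), 2020.

[DKMV23] M. Dekker, J. Kloibhofer, J. Marti and Y. Venema. Proof systems for the modal μ-calculus obtained by determinizing automata. arXiv:2307.06897, 2023.

[FKK21] M. Fiori-Carones, L. A. Kołodziejczyk and K. W. Kowalik. Weaker cousins of Ramsey's theorem over a weak base theory. arXiv:2105.11190, 2021.

[FKVW13] S. Fogarty, O. Kupferman, M. Y. Vardi and T. Wilke. Profile trees for Büchi word automata, with application to determinization. arXiv:1307.4471, 2013.

[HP93] P. Hájek and P. Pudlák. *Metamathematics of First-Order Arithmetic*. Springer, 1993.

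[KMPS19] L. A. Kołodziejczyk, H. Michalewski, C. Pradic and M. Skrzypczak. The logical strength of Büchi's decidability theorem. *Log. Methods Comput. Sci.* 15(2), 2019. Conference version in CSL 2016.

[KW08] D. Kähler and T. Wilke. Complementation, disambiguation, and determinization of Büchi automata unified. In *ICALP*, 2008.

[McN66] R. McNaughton. Testing and generating infinite sequences by a finite automaton. *Information and Control* 9, 1966.

[MS95] D. E. Muller and P. E. Schupp. Simulating alternating tree automata by nondeterministic automata: new results and new proofs of the theorems of Rabin, McNaughton and Safra. *Theoret. Comput. Sci.* 141, 1995.

[Pit07] N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Log. Methods Comput. Sci.* 3(3), 2007.

[PY18] L. Patey and K. Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. *Adv. Math.* 330, 2018.

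[Sie75] D. Siefkes. The recursive sets in certain monadic second order fragments of arithmetic. *Arch. Math. Logik Grundlag.* 17, 1975.

[Sim09] S. G. Simpson. *Subsystems of Second Order Arithmetic*. 2nd edition, Cambridge University Press, 2009.

[Sim17] A. Simpson. Cyclic arithmetic is equivalent to Peano arithmetic. In *FoSSaCS*, 2017.

[WS91] A. Weber and H. Seidl. On the degree of ambiguity of finite automata. *Theoret. Comput. Sci.* 88, 1991.

[Zie98] W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoret. Comput. Sci.* 200, 1998.
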